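\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rev}{\mathsf{Rev}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{A Classification of the Decidable Prefixes of\\ Many-Sorted First Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which quantifier prefixes of many-sorted relational first order logic have a decidable satisfiability problem. The classification covers any number of sorts, sentences with and without equality, and both arbitrary and finite models. It settles a problem left open by Abadi, Rabinovich and Sagiv. The answer depends on one number and two bits that can be read off the prefix. One decidable case has no one-sorted counterpart: it lacks the finite model property, yet satisfiability and finite satisfiability are both decidable. Our procedure first removes the sorts that have small models. In the new case, it then makes the two remaining universal variables communicate through finite \emph{contracts}.
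\end{abstract}

\section{Introduction}

The aim of the classical decision problem is to tell, from the shape of first order sentences, whether an algorithm can test them for satisfiability. For one-sorted relational sentences grouped by quantifier prefix, the answer has been complete since Goldfarb's theorem of 1984~\cite{bgg,goldfarb}. The maximal decidable classes are $\exists^*\forall^*$ and $\exists^*\forall\forall\exists^*$ without equality, and $\exists^*\forall^*$ and $\exists^*\forall\exists^*$ with equality. Specifications written for verification, however, are usually many-sorted, and sorts can make a long alternation of quantifiers harmless~\cite{ars,paxos}. Abadi, Rabinovich and Sagiv~\cite{ars} set out to extend the prefix classification to many-sorted logic. They showed that the naive extension, which looks at one sort at a time, fails, and they left open what the right classification is.

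This paper provides that classification. We write $\forall_s$ and $\exists_s$ for quantifiers over the sort $s$, and we attach the following data to a prefix.
\begin{itemize}
\item The \emph{pivot} is the leftmost universal variable that has an existential variable of its own sort somewhere to its right.
\item The \emph{background} sorts are the sorts of the existential variables to the right of the pivot. The other sorts are \emph{foreground} sorts. If there is no pivot, all sorts are foreground sorts.
\item The \emph{degree} is the number of universal variables of background sort. The pivot is the leftmost of these variables.
\item Suppose the degree is $2$. Let $x:s$ be the pivot and $z:t$ the other universal variable of background sort. The prefix is \emph{iterating} if an existential variable of sort $s$ lies between $x$ and $z$. It is \emph{crossing} if $t=s$ or an existential variable of sort $t$ lies between $x$ and $z$.
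\end{itemize}

\begin{theorem}\label{thm:main}
The relational sentences with a given many-sorted prefix behave as follows.
\begin{center}\upshape
\begin{tabular}{lll}
\toprule
Prefix & Without equality & With equality\\
\midrule
degree $0$ or $1$ & FMP & FMP\\
degree $2$, neither iterating nor crossing & FMP & FMP\\
degree $2$, iterating, not crossing & decidable, no FMP & decidable, no FMP\\
degree $2$, crossing, not iterating & FMP & undecidable\\
degree $2$, iterating and crossing & undecidable & undecidable\\
degree at least $3$ & undecidable & undecidable\\
\bottomrule
\end{tabular}
\end{center}
Here FMP is the finite model property, which implies decidability. The words ``decidable'' and ``undecidable'' apply both to satisfiability and to finite satisfiability.
\end{theorem}

Our first step follows the decision procedure for the logic \textsf{EQSMT} of Madhusudan, Mathur, Saha and Viswanathan~\cite{eqsmt}, which was designed for program synthesis. They observe that a sort into which no function leads can be kept small, so that functions out of it become finite tables of variables. What remains is a constraint on disjoint sorts, and they split it by guessing a finite contract between the sorts. We apply the first idea to Skolem functions, which eliminates the foreground sorts. Our last step resembles the second, but our relations may join different sorts, and we give each element of one sort its own contract with the other sort.

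\subsection*{Salient aspects of the classification}

\noindent{\bf A decidable class without finite models:}
Every decidable one-sorted relational prefix class has the finite model property. The third row of the table shows that this fails with two sorts. For that row, finite satisfiability is a separate problem. We decide it by measuring the \emph{capacity} of a tree of contracts, a notion borrowed from the control of populations~\cite{population}.

\medskip
\noindent{\bf Matching undecidability:}
Every prefix that our procedure does not handle is undecidable, already with relations of arity at most two. The undecidability is always caused by at most six quantifiers over at most three sorts, and both numbers are optimal.

\medskip
\noindent{\bf Uniformity:}
One algorithm handles all the decidable cases. Thus the theorem also classifies infinite sets of prefixes, such as those given by regular expressions.

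\section{Motivating the classification}\label{sec:example}

Consider a system that revokes keys. Every state has a next state, revoked keys stay revoked, and each step revokes at least one more key:
\begin{equation}\label{eq:rev}
(\forall x{:}\mathsf{state})(\exists y{:}\mathsf{state})(\forall z{:}\mathsf{key})(\exists v{:}\mathsf{key})\;
\big(\Rev(x,z)\Rightarrow\Rev(y,z)\big)\land\neg\Rev(x,v)\land\Rev(y,v).
\end{equation}
This sentence has a model. Take a copy of $\NN$ for each sort, let $\Rev(a,b)$ mean $b<a$, and choose $y=x+1$ and $v=x$. It has no finite model, since the set of revoked keys grows strictly at every step.

With one sort, the prefix $\forall\exists\forall\exists$ is undecidable. Here it has degree $2$ and is iterating but not crossing, so it is decidable. It stays decidable if we insert, anywhere, any number of universal quantifiers over a third sort. On the other hand, moving $\exists v$ in front of $\forall z$ gives a prefix that is also crossing, and hence undecidable. The projections of that prefix to the two sorts are just $\forall\exists$ and $\exists\forall$.

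To see what a contract is, describe a key $z$ at a state $x$ by the two bits $\Rev(x,z)$ and $\Rev(y,z)$. At every positive state of the model above, the descriptions that occur are $00$, $01$ and $11$. This set is the contract of the state. It can be renewed at each step by the moves
\[
00\to00,\qquad 00\to01,\qquad 01\to11,\qquad 11\to11,
\]
and this finite object certifies satisfiability. However, keys enter $\{11\}$ at every step and never leave it, so finitely many keys cannot carry out these moves forever. We will show that such accumulation is the only obstacle to a finite model.

\section{Many-sorted First Order Logic and its Prefix Classes}

\subsection*{Many-sorted first order logic}

A signature has finitely many sorts and relation symbols. Each argument position of a relation symbol has a sort, and different positions may have different sorts. There are no function symbols. Constants will appear in intermediate sentences; they can be read as leading existential variables. A structure $M$ has pairwise disjoint nonempty universes $M_s$, one for each sort, and it is \emph{finite} if all of them are. Equality, when allowed, compares terms of the same sort.

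A \emph{prefix} is a word over the letters $\forall_s$ and $\exists_s$. The class of a prefix consists of all prenex sentences with that prefix, over all signatures. Quantifiers may be vacuous, so the class of a prefix contains, up to equivalence, the classes of its (scattered) subwords. A class has the \emph{finite model property} if each of its satisfiable sentences has a finite model. Such a class is decided by searching in parallel for a refutation and for a finite model.

We say that a sentence \emph{reduces} to a finite list of sentences if the list is computable from it, it is satisfiable iff some member of the list is, and it is finitely satisfiable iff some member of the list is. We will often \emph{merge} a conjunction of prenex formulas that have the same sequence of universal variables. The merged formula shares the universal variables and concatenates the corresponding existential blocks, after renaming them apart. It is equivalent to the conjunction.

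\subsection*{Results that we use}

A \emph{domino system} is a finite set $D$ with relations $H,V\subseteq D^2$. For $I=\NN$ or $I=\ZZ/p\ZZ$, a \emph{tiling} of $I^2$ is a map $\delta:I^2\to D$ such that $(\delta(i,j),\delta(i+1,j))\in H$ and $(\delta(i,j),\delta(i,j+1))\in V$ for all $i,j$.
\begin{description}
\item[(F1)] One-sorted relational $\exists^*\forall\forall\exists^*$ sentences without equality have the finite model property (G\"odel, Sch\"utte; see~\cite{bgg}).
\item[(F2)] Satisfiability and finite satisfiability are undecidable for one-sorted $\forall\forall\exists$ sentences with equality and with unary and binary relations only~\cite{goldfarb,bgg}.
\item[(F3)] It is undecidable whether a domino system tiles $\NN^2$~\cite{berger}. It is also undecidable whether it tiles $(\ZZ/p\ZZ)^2$ for some $p\geq1$~\cite{gk}.
\item[(F4)] It is decidable whether a monadic second order sentence holds in some labelling of the full $k$-ary tree by a given finite alphabet. If it does, it holds in a labelling that has only finitely many distinct subtrees~\cite{rabin69,rabin72}.
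\end{description}

\paragraph{The problem.}
For each prefix, with and without equality, we must determine whether satisfiability and finite satisfiability are decidable for its class, and whether the two coincide.

\section{The Decision Procedure}\label{sec:dec}

This section proves the positive half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:dec}
Let $\Pi$ be a prefix of degree at most $2$. Regard prefixes of degree $0$ or $1$ as neither iterating nor crossing. Consider the sentences with prefix $\Pi$, where equality is allowed only if $\Pi$ is not crossing.
\begin{enumerate}
\item[(a)] If $\Pi$ is not iterating, these sentences have the finite model property.
\item[(b)] If $\Pi$ is iterating and not crossing, satisfiability and finite satisfiability are decidable for these sentences, and the finite model property fails even without equality.
\end{enumerate}
\end{theorem}

The procedure has four steps. Step~1 bounds the foreground sorts and removes their quantifiers, which leaves two universal variables. Step~2 removes equality and constants from sentences that are not crossing. Step~3 identifies sorts and absorbs unary Skolem functions, which proves (a). Step~4 separates the last two sorts by contracts, which proves (b).

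\subsection*{Step 1: Eliminating the foreground sorts}

We begin with the analogue of the small-model property in~\cite{eqsmt}. The argument is also familiar from stratified signatures~\cite{ars}.

\begin{lemma}[Small foreground]\label{lem:small}
Given a prenex sentence $\phi$, one can compute $N$ such that every model of $\phi$ has a substructure that satisfies $\phi$ and has at most $N$ elements of each foreground sort.
\end{lemma}

\begin{proof}
Expand the model by a Skolem function $f_e$ for each existential variable $e$, and by one constant of each sort. The values of the ground terms form a substructure that satisfies $\phi$. It suffices to bound the number of ground terms of foreground sort.

Call a variable \emph{early} if it lies to the left of the pivot, or if there is no pivot. Every existential variable of foreground sort is early. We show, from left to right, that for each early existential variable $e$ the number of ground terms with head $f_e$ is finite and computable. An argument of $f_e$ corresponds to a universal variable $w$ to the left of $e$. Since $w$ is early, all existential variables of its sort lie to the left of $w$. By induction, the number of ground terms of that sort is finite and computable. The claim for $e$ follows.
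\end{proof}

This settles degree $0$. For degrees $1$ and $2$, call a sentence \emph{normal} if it has the form
\begin{equation}\label{eq:normal}
(\forall x{:}s)(\exists\vec y)(\forall z{:}t)(\exists\vec v)\;\psi,
\end{equation}
where $\psi$ is quantifier free and may contain constants. It is \emph{iterating} if some variable of $\vec y$ has sort $s$. It is \emph{crossing} if $t=s$ or some variable of $\vec y$ has sort $t$.

Introduce $N$ constants for each foreground sort. Let $\phi'$ be obtained from $\phi$ by replacing each universal quantifier of foreground sort by a conjunction over these constants, and each existential one by a disjunction. Bringing $\phi'$ back to prenex form gives the next lemma.

\begin{lemma}\label{lem:step1}
A sentence $\phi$ whose prefix has degree $1$ or $2$ reduces to a list of normal sentences. These are iterating, are crossing, or use equality only if the same is true of $\phi$.
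\end{lemma}

\begin{proof}
Given a model of $\phi$, shrink it by Lemma~\ref{lem:small} and let the constants enumerate the foreground sorts, with repetitions if needed. This gives a model of $\phi'$. Conversely, $\phi'$ has no quantifier of foreground sort, so it stays true when the unnamed foreground elements of a model are deleted. The result satisfies $\phi$. Both constructions preserve finiteness.

To the right of the pivot, all foreground quantifiers are universal. Expand them from the inside out, merging each conjunction as it appears. Each expansion replaces every existential variable in its scope by a table of $N$ variables of the same sort, in the same position. For degree $2$, the part of $\phi$ that starts at the pivot thus takes the form~\eqref{eq:normal}. The sorts of $\vec y$ are those of the existential variables originally between $x$ and $z$. For degree $1$ we obtain $\forall x\exists\vec v\,\psi$, and we insert a vacuous $\forall z$ of a fresh sort directly after $\forall x$.

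Now $\phi'$ is built from instances of this formula by $\land$, $\lor$ and $\exists$. Rename the outer existential variables apart and turn them into constants. Then pass to disjunctive normal form and merge each conjunction. The disjuncts form the required list.
\end{proof}

\subsection*{Step 2: Eliminating equality and constants}

Let $\phi$ be normal and not crossing. Then neither universal variable has the sort of an earlier variable. This is what makes equality removable.

Guess which constants are equal, identify them, and let $C$ be the set of remaining constants. Guess also which sorts are \emph{live}, meaning that they have an unnamed element. Every sort that is not live must have a constant. We translate a prenex formula $\theta$ relative to a set $W$ that contains its free variables. The variables of $W$ are meant to denote distinct unnamed elements.
\begin{align*}
(\exists w\,\theta)^W&=\bigvee_{a\in C\cup W}(\theta[a/w])^W\;\lor\;\exists w\,\theta^{W\cup\{w\}},\\
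(\forall w\,\theta)^W&=\bigwedge_{a\in C}(\theta[a/w])^W\;\land\;\forall w\,\theta^{W\cup\{w\}}.
\end{align*}
Here $a$ ranges over symbols of the sort of $w$, and the last disjunct or conjunct is present only if this sort is live. In a quantifier free formula, $a=b$ becomes true if $a$ and $b$ are the same symbol, and false otherwise. A relational atom becomes an atom in its variable arguments only. Its new relation symbol records the old symbol and which constants stood in which positions.

\begin{lemma}\label{lem:step2}
A normal sentence $\phi$ that is not crossing reduces to a list of normal sentences that are not crossing and have no equality, constants or nullary relations. They are iterating only if $\phi$ is.
\end{lemma}

\begin{proof}
Let $M\models\phi$, and make the guesses according to $M$. Let $M^\circ$ consist of the unnamed elements, with the new relations read off from $M$. We claim that, for each formula $\theta$ and set $W$ met in the translation, and each injective assignment of unnamed elements to $W$, if $\theta$ holds in $M$ then $\theta^W$ holds in $M^\circ$. This follows by induction on $\theta$. An existential witness is a constant, the value of a variable in $W$, or a further unnamed element. At a universal quantifier, $W$ has no variable of the quantified sort, so every extension of the assignment is injective. Thus $M^\circ\models\phi^\varnothing$.

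Conversely, let $M'\models\phi^\varnothing$ for some guess, and let $K$ be the number of variables of $\phi$. Form $M$ from the elements of $C$ and $K$ copies of each element of $M'$. Define each relation by applying the appropriate new relation to the originals of the copies. We claim that, for each injective assignment of copies to $W$, if $\theta^W$ holds of the originals then $\theta$ holds in $M$. Again we use induction. For the disjunct $\exists w\,\theta^{W\cup\{w\}}$, take a copy of the witness that is not yet in use. At a universal quantifier, every element of the quantified sort is a constant or a copy that is not in use. Thus $M\models\phi$. Both constructions preserve finiteness.

It remains to restore the normal form. Add a vacuous $\forall x$ or $\forall z$ to each conjunct in which that variable was replaced by a constant. If $s$ or $t$ is not live, it is simply reintroduced as a new sort. After pulling out existential quantifiers and merging the conjunctions that came from $\forall z$, the sentence $\phi^\varnothing$ is a conjunction of sentences $\forall x\exists\vec y\bigvee_j\forall z\exists\vec v\,\psi_j$. Replace each of them by
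\[
\forall x\exists\vec y\forall z\exists\vec v\;\Big(\bigvee_j S_j(x)\Big)\land\bigwedge_j\big(S_j(x)\Rightarrow\psi_j\big),
\]
with fresh unary symbols $S_j$. The new sentence implies the old one. A model of the old one expands to a model of the new one, by selecting one $j$ for each $x$. Finally, merge the conjunction and replace the nullary relations by truth values in all possible ways. No new sort has entered the block $\vec y$.
\end{proof}

\subsection*{Step 3: Identifying sorts and absorbing unary witnesses}

All sentences from now on are free of equality. Two sorts can then be identified, by renaming one to the other throughout the sentence and its signature. The following observation is folklore.

\begin{lemma}\label{lem:identify}
For sentences without equality, identifying two sorts changes neither satisfiability nor finite satisfiability.
\end{lemma}

\begin{proof}
Given a model of the original sentence, take the product of the two universes as the common universe. Each argument position of a relation reads the coordinate of its original sort, and a constant gets an arbitrary value in the other coordinate. Conversely, given a model of the new sentence, use two copies of the common universe. In both directions, truth is preserved by induction on formulas.
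\end{proof}

Suppose that~\eqref{eq:normal} is not iterating. Write $g_i(x)$ for the Skolem term of $y_i$, and consider
\[
\forall x\forall z\exists\vec v\;\psi(x,\vec g(x),z,\vec v)\;\land
\bigwedge_{i\,:\,y_i\text{ has sort }t}\forall x\,(\forall x'{:}s)\,\exists\vec v\;\psi(x,\vec g(x),g_i(x'),\vec v).
\]
Let $\phi^\circ$ be obtained from this sentence by absorbing the $g_i$ into the relation symbols. That is, in each atom we erase the symbols $g_i$, and we use a relation symbol that records the old symbol and which $g_i$ stood in which positions.

\begin{lemma}\label{lem:fmp}
A satisfiable normal sentence $\phi$ that has no equality and is not iterating has a finite model.
\end{lemma}

\begin{proof}
A model of $\phi$ with its Skolem functions gives a model of $\phi^\circ$. When all sorts are identified, $\phi^\circ$ merges into a $\forall\forall\exists^*$ sentence with constants. By (F1) and Lemma~\ref{lem:identify}, $\phi^\circ$ has a finite model $M$.

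For each $i$ and each $a\in M_s$, add a new element $(i,a)$ to the sort of $y_i$. Evaluate an atom that contains new elements by reading $(i,a)$ as $g_i(a)$ and using the corresponding absorbed relation. Since $\phi$ is not iterating, nothing is added to $M_s$. For $x=a$, choose $y_i=(i,a)$. The first conjunct of $\phi^\circ$ supplies $\vec v$ when $z$ is an old element. The other conjuncts supply it when $z$ is a new element.
\end{proof}

Lemmas~\ref{lem:small}, \ref{lem:step1}, \ref{lem:step2} and~\ref{lem:fmp} prove Theorem~\ref{thm:dec}(a).

\subsection*{Step 4: Decomposition by contracts}

For part (b), apply Steps~1 and~2, and identify with $s$ every sort other than $t$. We are left with sentences
\[
\phi=(\forall x{:}s)(\exists y_1,\dots,y_k{:}s)(\forall z{:}t)(\exists u_1,\dots,u_m{:}s)(\exists v_1,\dots,v_n{:}t)\;\psi,
\]
where $s\neq t$ and $\psi$ has no equality, constants or nullary relations. We may assume $k\geq2$. We also write $v_0$ for $z$.

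A \emph{type} over a tuple of distinct variables is a truth assignment to all atoms formed from these variables and the relation symbols of $\psi$. We write $\theta|_{\vec w}$ for the restriction of a type $\theta$ to the tuple $\vec w$. Types over different tuples are compared by renaming the variables position by position. Let $Q$ be the finite set of types over $(x,\vec y,z)$. The \emph{colour} of $q\in Q$ is $q|_z$. We write
\[
q\to_i q'\quad\text{if}\quad q|_{y_i,z}=q'|_{x,z}.
\]
In this case $q$ and $q'$ have the same colour.

A \emph{contract} is a nonempty set $\Gamma\subseteq Q$ whose members have the same restriction to $(x,\vec y)$. A nonempty family $\Gg$ of contracts is \emph{closed} if the following conditions hold.
\begin{description}
\item[(C1)] The same set of colours occurs in every contract of $\Gg$.
\item[(C2)] For each $\Gamma\in\Gg$ and $q\in\Gamma$, there are contracts $\Gamma_1,\dots,\Gamma_m\in\Gg$ and a type $\theta$ over all variables of $\phi$, extending $q$ and making $\psi$ true, with two properties. First, $\theta|_{x,\vec y,v_l}\in\Gamma$ for $0\leq l\leq n$. Second, for $1\leq j\leq m$ and $0\leq l\leq n$, some $q_{jl}\in\Gamma_j$ satisfies $q_{jl}|_{x,z}=\theta|_{u_j,v_l}$.
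\end{description}

A \emph{contract tree} over $\Gg$ assigns a contract $\Gamma^p\in\Gg$ to each node $p\in\{1,\dots,k\}^*$, and a relation $E^{pi}\subseteq\Gamma^p\times\Gamma^{pi}$ to each child $pi$ of $p$. We require that $E^{pi}$ is contained in $\to_i$ and projects onto both $\Gamma^p$ and $\Gamma^{pi}$.

The next notions are those of Bertrand et al.~\cite{population}. An \emph{accumulator} along a finite or infinite path $p_0,p_1,\dots$ from the root is a sequence of sets $T_j\subseteq\Gamma^{p_j}$ such that all $E^{p_{j+1}}$-successors of members of $T_j$ lie in $T_{j+1}$. Step $j$ is an \emph{entry} if some $(q,q')\in E^{p_{j+1}}$ has $q\notin T_j$ and $q'\in T_{j+1}$. A contract tree has \emph{finite capacity} if no accumulator has infinitely many entries.

\begin{lemma}[Decomposition]\label{lem:decompose}
The sentence $\phi$ is satisfiable iff there is a closed family $\Gg$ in which every contract labels the root of some contract tree over $\Gg$. It is finitely satisfiable iff the same holds with trees of finite capacity.
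\end{lemma}

To obtain a model from contracts, we first choose the elements that will carry them out. A \emph{population} for $\Gg$ consists of a set $Z$, each of whose elements has a colour, and a set $\Lambda$ of colour-preserving maps $\lambda:Z\to Q$ whose images belong to $\Gg$. It must satisfy three conditions.
\begin{description}
\item[(P1)] Each $\lambda\in\Lambda$ takes each of its values at least $n+1$ times.
\item[(P2)] For each $\lambda\in\Lambda$ and $i\leq k$, there is $\lambda^i\in\Lambda$ with $\lambda(\beta)\to_i\lambda^i(\beta)$ for all $\beta\in Z$.
\item[(P3)] For each $\Gamma\in\Gg$, every colour-preserving map from at most $n+1$ elements of $Z$ into $\Gamma$ extends to a member of $\Lambda$.
\end{description}
Applied to the empty map, (P3) shows that $\Lambda$, and hence $Z$, is nonempty.

\begin{lemma}\label{lem:population}
Let $\Gg$ be closed, and suppose that each of its contracts labels the root of a contract tree over $\Gg$. Then $\Gg$ has a population. If the trees have finite capacity, it has one with $Z$ finite.
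\end{lemma}

\begin{proof}
For the first claim, let $Z$ have infinitely many elements of each colour that occurs in $\Gg$. Let $\Lambda$ consist of all colour-preserving maps with image in $\Gg$ that take each of their values infinitely often. Then (P1) is clear, and (P3) follows from (C1). For (P2), take a tree whose root is labelled by the image of $\lambda$, and let $E$ be the relation at the $i$th child of the root. Split each fibre $\lambda^{-1}(q)$ into infinite parts, one for each $E$-successor of $q$, and send each part to its successor.

For the second claim, we adapt the even splitting strategy of~\cite{population}. Being a contract tree of finite capacity over $\Gg$, with a given root label, is a monadic second order property. Indeed, an accumulator is described by a branch and one set of nodes for each $q\in Q$. By (F4) we may assume that each of our finitely many trees has at most $R$ distinct subtrees, for some $R$. Put $d=|Q|$ and $B=R\,2^d$.

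No accumulator has more than $B$ entries. Otherwise, there would be two entries $j<j'$ with $T_j=T_{j'}$ and with equal subtrees at $p_j$ and $p_{j'}$. Repeating the segment from $j$ to $j'$ forever would give infinitely many entries.

Let $h=\max(d,n+1)$ and $K=(2d)^Bh$. Let $Z$ have $dK+n+1$ elements of each colour that occurs in $\Gg$. For $\Gamma\in\Gg$, call a colour-preserving map $Z\to\Gamma$ \emph{initial} if it takes each value in $\Gamma$ at least $K$ times. By (C1) and the size of $Z$, every partial map as in (P3) extends to an initial map. Place an initial map at the root of the tree for $\Gamma$. Define $\lambda_{pi}$ from $\lambda_p$ by splitting each fibre $\lambda_p^{-1}(q)$ as evenly as possible among the $E^{pi}$-successors of $q$.

We claim that $|\lambda_p^{-1}(q)|\geq h$ for every node $p$ and every $q\in\Gamma^p$. We use induction on the depth of $p$. Let $p_0,\dots,p_r=p$ be the path from the root. Put $U_r=\{q\}$, and let $U_j$ be the set of $E^{p_{j+1}}$-predecessors of members of $U_{j+1}$. These sets are nonempty, and their complements $\Gamma^{p_j}\setminus U_j$ form an accumulator. Let $c_j=|\lambda_{p_j}^{-1}(U_j)|$, so that $c_0\geq K$.

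If step $j$ is not an entry, then all successors of members of $U_j$ lie in $U_{j+1}$, and so $c_{j+1}\geq c_j$. In any case, each member of $U_j$ has a successor in $U_{j+1}$. By induction, the fibre of this member has some size $c\geq d$, and the successor receives at least $\lfloor c/d\rfloor\geq c/(2d)$ of its elements. So $c_{j+1}\geq c_j/(2d)$. There are at most $B$ entries, and hence $c_r\geq K/(2d)^B=h$.

Let $\Lambda$ consist of the maps $\lambda_p$, for all $\Gamma$, all initial maps and all nodes $p$. The claim shows that their images lie in $\Gg$ and that (P1) holds. The construction gives (P2), and the initial maps give (P3).
\end{proof}

A population describes the atoms that contain one element of each sort. We must also define the other atoms without conflicts. For this we arrange witnesses cyclically on three levels, as in~\cite{gkv}, and we tag each witness with its purpose.

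\begin{lemma}\label{lem:assemble}
If a closed family has a population $(Z,\Lambda)$, then $\phi$ has a model. The model is finite if $Z$ is finite.
\end{lemma}

\begin{proof}
A \emph{tag} is either a pair $(y_i,\lambda)$ with $\lambda\in\Lambda$, or a tuple $(w,\theta,\ell,\ell')$. In the latter, $w\in\{u_1,\dots,u_m,v_1,\dots,v_n\}$, $\theta$ is a type over all variables of $\phi$, and $\ell,\ell'\in\ZZ/3\ZZ$. Let
\[
M_s=\Lambda\times\ZZ/3\ZZ\times\mathit{Tags},\qquad M_t=Z\times\ZZ/3\ZZ\times\mathit{Tags}.
\]
These sets are finite if $Z$ is. We call the middle component of an element its \emph{level}. For $a=(\lambda,\ell,\cdot)\in M_s$, put $f_i(a)=(\lambda^i,\ell+1,(y_i,\lambda))$, with $\lambda^i$ chosen by (P2).

Consider $a=(\lambda,\ell,\cdot)\in M_s$ and $b=(\beta_0,\ell',\cdot)\in M_t$. Apply (C2) to the image of $\lambda$ and to $q=\lambda(\beta_0)$, obtaining $\theta$ and the types $q_{jl}$. By (P1) we can choose $\beta_1,\dots,\beta_n$ so that $\beta_0,\dots,\beta_n$ are distinct and $\lambda(\beta_l)=\theta|_{x,\vec y,v_l}$ for $0\leq l\leq n$. Both $\beta_l$ and $q_{jl}$ have colour $\theta|_{v_l}$. So (P3) gives $\mu_j\in\Lambda$ with $\mu_j(\beta_l)=q_{jl}$ for $0\leq l\leq n$. Define $b_0=b$ and
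\[
a_j=(\mu_j,\ell+1,(u_j,\theta,\ell,\ell'))\quad(1\leq j\leq m),\qquad
b_l=(\beta_l,\ell'+1,(v_l,\theta,\ell,\ell'))\quad(1\leq l\leq n).
\]
The pair $(a,b)$ makes two demands.
\begin{itemize}
\item The \emph{short demand}: $(a,f_1(a),\dots,f_k(a),b)$ has type $\lambda(\beta_0)$.
\item The \emph{long demand}: $(a,f_1(a),\dots,f_k(a),b,a_1,\dots,a_m,b_1,\dots,b_n)$ has type $\theta$.
\end{itemize}
A structure that meets all long demands satisfies $\phi$. Each demand matches distinct variables with distinct elements, so it prescribes one truth value for each ground atom over its elements. It suffices to show that no two demands disagree on a ground atom $\alpha$.

First observe that a set of at least two elements of one sort, all occurring in a demand, determines the variables with which they are matched. If they lie on one level, each is matched with the variable in its tag. Otherwise, they lie on two levels $\ell$ and $\ell+1$, and this pair of residues modulo $3$ determines $\ell$. The element on level $\ell$ is matched with $x$ or $z$, and the others with the variables in their tags.

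Call $\alpha$ \emph{private} if it contains two distinct elements of sort $t$, or two distinct elements of sort $s$ one of which is matched with some $u_j$. By the observation, this does not depend on the demand. A private atom occurs only in long demands. It contains an element that all these demands match with the same variable among $u_1,\dots,u_m,v_1,\dots,v_n$. The tag of this element determines $\theta$, $\ell$ and $\ell'$. The levels and tags of the other elements then determine their variables. So all demands agree on $\alpha$.

Now let $\alpha$ be an atom that is not private. If it occurs in the long demand of $(a,b)$, then its elements lie in $\{a,f_1(a),\dots,f_k(a),b_l\}$ or in $\{a_j,b_l\}$, for some $j$ and $l$. By the choice of $\beta_l$ and $\mu_j$, the prescribed value is that of the short demand of $(a,b_l)$ or of $(a_j,b_l)$, respectively. So we need only compare short demands. Suppose that $\alpha$ occurs in the short demand of $a=(\lambda,\cdot,\cdot)$ and $b=(\beta,\cdot,\cdot)$. We show that the prescribed value depends on $\alpha$ alone.
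\begin{itemize}
\item Suppose $\alpha$ has at least two distinct elements of sort $s$. Their variables are determined. One of them is matched with some $y_i$, and its tag determines $\lambda$. If $b$ occurs in $\alpha$, then $\lambda(\beta)$ is determined. If it does not, the value is independent of $\beta$, because the image of $\lambda$ is a contract.
\item Suppose $\alpha$ has exactly one element $e=(\mu,\cdot,\cdot)$ of sort $s$. The value is given by $\mu(\beta)|_{x,z}$, with $e$ in place of $x$. This is immediate if $e=a$, and it follows from (P2) if $e=f_i(a)$. Again, either $b$ occurs in $\alpha$ or the value is independent of $\beta$.
\item Suppose $\alpha$ has no element of sort $s$. Then $b$ occurs in it, and the value is given by the colour of $\beta$.
\end{itemize}
Thus the demands are consistent. We make all remaining atoms false.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decompose}]
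Lemmas~\ref{lem:population} and~\ref{lem:assemble} show that the conditions are sufficient. For the converse, let $M\models\phi$, with Skolem functions $f_i$ for the $y_i$. Let $\tau(a,b)\in Q$ be the type of $(a,f_1(a),\dots,f_k(a),b)$, and put
\[
\Gamma(a)=\{\tau(a,b):b\in M_t\},\qquad\Gg=\{\Gamma(a):a\in M_s\}.
\]
Each $\Gamma(a)$ is a contract, and its colours are the types of the elements of $M_t$. This gives (C1). For (C2), let $\Gamma=\Gamma(a)$ and $q=\tau(a,b)$. Take witnesses for $x=a$ and $z=b$. Let $\theta$ be the type of the whole tuple, and let $\Gamma_j$ be the contract of the witness for $u_j$.

Given $a\in M_s$, put $a^\varepsilon=a$ and $a^{pi}=f_i(a^p)$. Then
\[
\Gamma^p=\Gamma(a^p),\qquad E^{pi}=\{(\tau(a^p,b),\tau(a^{pi},b)):b\in M_t\}
\]
define a contract tree with root label $\Gamma(a)$. Along an accumulator, the sets $\{b\in M_t:\tau(a^{p_j},b)\in T_j\}$ never shrink, and they grow at each entry. So the tree has finite capacity if $M$ is finite.
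\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}(b)]
There are finitely many families $\Gg$, and closedness can be checked directly. The existence of the required trees, with or without finite capacity, is decidable by (F4). So Lemma~\ref{lem:decompose} decides both problems.

Finally, let $\Pi$ be iterating and not crossing. Since $t$ is a background sort, some $\exists_t$ follows the pivot. Since $\Pi$ is not crossing, it also follows $z$. Thus $\Pi$ has the subword $\forall_s\exists_s\forall_t\exists_t$, and sentence~\eqref{eq:rev} shows that the finite model property fails.
\end{proof}

\section{Undecidability Results}\label{sec:undec}

We now show that the procedure covers every decidable case. In each reduction, the quantifiers of the prefix that we do not mention are vacuous.

In a crossing prefix of degree $2$, some variable $\hat x$ of sort $t$ is either $x$ itself or an existential variable between $x$ and $z$. Since $\hat x$ and $z$ have the same sort, they can be swapped in an atom. Together with iteration, this produces a grid.

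\begin{theorem}\label{thm:both}
For an iterating and crossing prefix of degree $2$, satisfiability and finite satisfiability are undecidable, even without equality.
\end{theorem}

\begin{proof}
Let $y:s$ be an existential variable between $x$ and $z$. Given a domino system $(D,H,V)$, take the conjunction of the following formulas as the matrix:
\begin{itemize}
\item exactly one of the atoms $P_d(x,z)$, for $d\in D$, holds;
\item $P_d(x,z)\Leftrightarrow R_d(\hat x,z)$ and $P'_d(x,z)\Leftrightarrow R_d(z,\hat x)$, for $d\in D$;
\item $\neg(P_d(x,z)\land P_e(y,z))$, for $(d,e)\notin H$;
\item $\neg(P'_d(x,z)\land P'_e(y,z))$, for $(d,e)\notin V$.
\end{itemize}
A tiling $\delta$ of $I^2$ gives a model whose universes are copies of $I$. Let $y=x+1$, and let $\hat x$ be the copy of $x$. Let each of $P_d(i,j)$, $R_d(i,j)$ and $P'_d(j,i)$ mean $\delta(i,j)=d$.

Conversely, in a model the values of $y$ and $\hat x$ are functions $f(x)$ and $g(x)$. Choose any $a_0$ of sort $s$, and put $a_{i+1}=f(a_i)$ and $b_i=g(a_i)$. Let $\delta(i,j)$ be the unique $d$ with $P_d(a_i,b_j)$. We have
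\[
P_d(a_i,b_j)\iff R_d(b_i,b_j)\iff P'_d(a_j,b_i).
\]
So the last two items show that $\delta$ tiles $\NN^2$. In a finite model, the sequence $(a_i)$ is eventually periodic, with some period $p$, and $\delta$ yields a tiling of $(\ZZ/p\ZZ)^2$. The theorem follows from (F3).
\end{proof}

Without iteration, a crossing prefix can still compare $\hat x$ with $z$ for equality. This is enough to simulate Goldfarb's class.

\begin{theorem}\label{thm:cross}
For a crossing prefix of degree $2$ that is not iterating, satisfiability and finite satisfiability are undecidable with equality.
\end{theorem}

\begin{proof}
Some existential variable $y:s$ follows the pivot. As the prefix is not iterating, it follows $z$. Let $\forall a\forall b\exists c\,\psi(a,b,c)$ be a sentence as in (F2), and regard its relations as relations on the sort $t$. Every atom of $\psi$ that contains $c$, equalities included, can be written as $\alpha(w,c)$ with $w\in\{a,b\}$, where $w$ need not occur. For each such $\alpha$, introduce a relation $A_\alpha$ with argument sorts $t$ and $s$. Obtain $\psi^*$ from $\psi$ by replacing $\alpha(w,c)$ with $A_\alpha(w,y)$, and then $a$ with $\hat x$ and $b$ with $z$. Take the matrix
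\[
\psi^*\land\bigwedge_\alpha\big(A_\alpha(z,x)\Leftrightarrow\alpha(z,\hat x)\big).
\]
A model of the given sentence yields a model of the new one. Use a copy of it for each sort, let $\hat x$ be the copy of $x$, define $A_\alpha$ by $\alpha$, and let $y$ be the copy of the witness for $c$.

Conversely, in a model $M$ of the new sentence, the value of $\hat x$ is a function $g(x)$. The equivalences show that for all $e\in M_s$ and $b\in M_t$ there is $e'\in M_s$ with $\psi(g(e),b,g(e'))$. Hence the substructure on $g(M_s)$ satisfies the given sentence. Both constructions preserve finiteness.
\end{proof}

With three universal variables of background sort, their arrangement no longer matters. The pivot can have a representative in each of their sorts, and information can be passed around the resulting triangle.

\begin{theorem}\label{thm:three}
For a prefix of degree at least $3$, satisfiability and finite satisfiability are undecidable, even without equality.
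\end{theorem}

\begin{proof}
Let $x_1$ be the pivot, and let $x_2,x_3$ be two other universal variables of background sort. Let $y$ be an existential variable of the sort of $x_1$ that follows $x_1$. For $i=1,2,3$, let $\hat x_i$ be $x_1$ if $x_i$ has the sort of $x_1$. Otherwise, let $\hat x_i$ be an existential variable of the sort of $x_i$ that follows $x_1$. The variables $\hat x_2$ and $\hat x_3$ may coincide. Put
\[
\chi=S(\hat x_2,y)\land\bigwedge_{i<j}E_{ij}(\hat x_i,\hat x_j).
\]
Given a domino system, introduce a binary relation $T^{ij}_d$ for all $d\in D$ and $i\neq j$. We abbreviate the atom $T^{ij}_d(x_i,x_j)$ by $T^{ij}_d$. Let $\xi$ be the conjunction of the following formulas:
\begin{itemize}
\item exactly one of the atoms $T^{12}_d$, for $d\in D$, holds;
\item $E_{ij}(x_i,x_j)\Rightarrow\big((T^{il}_d\Leftrightarrow T^{jl}_d)\land(T^{li}_d\Leftrightarrow T^{lj}_d)\big)$, for $d\in D$, $i<j$ and $l\notin\{i,j\}$;
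\item $S(x_2,x_1)\Rightarrow\neg(T^{23}_d\land T^{13}_e)$, for $(d,e)\notin H$;
\item $S(x_2,x_1)\Rightarrow\neg(T^{32}_d\land T^{31}_e)$, for $(d,e)\notin V$.
\end{itemize}
The formula $\chi$ mentions only $x_1$ and existential variables that follow it, while $\xi$ mentions only universal variables. So the sentence with matrix $\chi\land\xi$ says that every $x_1$ has witnesses for $\chi$, and that $\xi$ holds universally.

A tiling $\delta$ of $I^2$ gives a model on copies of $I$. Let $E_{ij}$ be the identity, let $S$ be the successor relation, and let $T^{ij}_d(m,n)$ mean $\delta(m,n)=d$.

Conversely, take a model and fix witnesses for $\chi$ as functions of $x_1$. Choose any $a^1_0$ of the sort of $x_1$. Let $a^2_m$, $a^3_m$ and $a^1_{m+1}$ be the values of $\hat x_2$, $\hat x_3$ and $y$ at $x_1=a^1_m$. By the second item, the truth value of $T^{ij}_d(a^i_m,a^j_n)$ does not change as $(i,j)$ runs through
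\[
(1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2).
\]
Let $\delta(m,n)$ be the unique $d$ for which it is true. Since $S(a^2_m,a^1_{m+1})$ holds for all $m$, the last two items show that $\delta$ tiles $\NN^2$. In a finite model, the sequence of triples $(a^1_m,a^2_m,a^3_m)$ is eventually periodic, and we obtain a tiling of some $(\ZZ/p\ZZ)^2$. The theorem follows from (F3).
\end{proof}

Theorems~\ref{thm:dec}, \ref{thm:both}, \ref{thm:cross} and~\ref{thm:three} together prove Theorem~\ref{thm:main}.

\section{Applications to Prefix Classes}

In this section, fix whether equality is allowed, and call a prefix \emph{decidable} if its class is. By Theorem~\ref{thm:main}, it makes no difference whether we mean arbitrary or finite models.

\subsection{Sets of prefixes}

The procedure of Section~\ref{sec:dec} needs no information about the prefix beyond what it reads from its input. This gives the following consequence.

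\begin{corollary}
Let $\mathcal W$ be any set of many-sorted prefixes. Some algorithm decides satisfiability for all sentences with prefix in $\mathcal W$ iff every prefix in $\mathcal W$ is decidable. The same holds for finite satisfiability.\qed
\end{corollary}

The classical table reappears when there is one sort. Degree $0$ then means $\exists^*\forall^*$, and degree $1$ means $\exists^*\forall\exists^+$. A prefix of degree $2$ is always crossing, and it fails to be iterating exactly when it has the form $\exists^*\forall\forall\exists^+$.

\subsection{How many sorts must be inspected together?}

The \emph{projection} of a prefix to a set of sorts erases the quantifiers of all other sorts. Projections to single sorts do not determine decidability~\cite{ars}. We can now say exactly how that test must be repaired.

\begin{corollary}
A prefix is decidable iff all its projections to at most three sorts are decidable, and iff all its subwords of length at most six are decidable. Neither number can be lowered.
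\end{corollary}

\begin{proof}
Subwords of a decidable prefix are decidable, and projections are subwords. Conversely, each reduction in Section~\ref{sec:undec} uses at most six variables, of at most three sorts. For optimality, consider $\forall_1\forall_2\forall_3\exists_1\exists_2\exists_3$, which has degree $3$. Deleting any one letter leaves a prefix of degree $2$ that is neither iterating nor crossing. So all its proper subwords are decidable.
\end{proof}

\section{Related Work}

The one-sorted classification is the subject of the book by B\"orger, Gr\"adel and Gurevich~\cite{bgg}. We use two of its results, (F1) and (F2), without reproving them. Theorems~\ref{thm:both} and~\ref{thm:three} are sorted versions of the undecidability of $\forall\exists\forall$, due to Kahr, Moore and Wang, and of $\forall\forall\forall\exists$, due to Sur\'anyi.

The closest earlier work is that of Abadi, Rabinovich and Sagiv~\cite{ars}. They introduce decidable stratified fragments and obtain partial results on many-sorted prefixes. Acyclicity conditions of this kind also underlie complete quantifier instantiation~\cite{gedemoura}, non-cyclic sorts~\cite{korovin} and the verification of distributed protocols~\cite{paxos}. For prenex relational sentences, acyclicity of the sorts amounts to degree $0$, so that case is not new. Elad, Padon and Shoham~\cite{needle} give a decidable many-sorted fragment that allows certain cycles on a linearly ordered sort. We are not aware of an earlier complete classification.

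Madhusudan et al.~\cite{eqsmt} study $\exists^*\forall^*$ second order sentences over interpreted background sorts. Our Step~1 follows their replacement of functions on a small foreground by tables, and we have kept their names for the two kinds of sorts. Their contracts assign each clause to one sort, which is possible because every atom that remains in their reduction belongs to a single sort. Our atoms mix sorts, so our contracts are sets of types that vary from element to element.

Contracts in this form resemble the quasistates used for monodic temporal logics and products of modal logics~\cite{hwz,gkwz}. In particular, Hodkinson, Wolter and Zakharyaschev~\cite{hwz} treat finite domains over linear time. Accumulators, capacity, and the passage from a finite-memory strategy to a finite population are due to Bertrand et al.~\cite{population}. We have included a proof of the version that we need.

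Several decidable fragments restrict how variables occur in atoms. Examples are the two-variable fragment~\cite{gkv}, the separated fragment~\cite{separated} and Maslov's class~\cite{maslov}. These have the finite model property, so none of them can express sentence~\eqref{eq:rev}.

\section{Conclusions and Future Work}

We have classified all prefixes of many-sorted relational logic with respect to satisfiability, finite satisfiability and the finite model property. Universal quantifiers over foreground sorts never affect decidability. At most two may range over background sorts, and when there are two, iteration and crossing decide the outcome.

We have not determined the complexity of the decidable classes. Nor have we treated function symbols of prescribed types, or conjunctions of sentences with different prefixes. The latter question matters for verification, where cycles among sorts often arise from several axioms together. Contracts may help to identify which of those cycles are harmless.

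\end{document}
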